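\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\cd}{\circledast}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}

\begin{document}

\title[Evaluation and norm in superspace: a short proof]
{A short proof of the evaluation and norm formulas for the Macdonald
polynomials in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the evaluation and norm formulas of Gonz\'alez and
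Lapointe for the Macdonald polynomials in superspace. Both follow from a degree
count applied to one operator, the $t$-Vandermonde product of the first $m$
inverse Cherednik operators. The proof uses no Pieri rule, no duality, and no
evaluation or norm formula known beforehand.
\end{abstract}

\keywords{Macdonald polynomials, superspace, evaluation, Cherednik operators}
\maketitle

\section{Introduction}

The Macdonald polynomials in superspace, introduced in \cite{BDLM,BDLM2}, are
symmetric functions of commuting variables $x_1,x_2,\dots$ and anticommuting
variables $\theta_1,\theta_2,\dots$. They are determined by the following
theorem, whose notation is explained in Section~\ref{secpre}.

\begin{theorem}[\cite{BDLM2}]\label{theoexist}
The symmetric functions in superspace have a unique basis $\{P_\La\}$ that is
unitriangular with respect to the monomial basis (in the dominance order on
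superpartitions) and orthogonal for the scalar product\footnote{The scalar
product displayed in \cite{BDLM2,GL} has an extra factor $(-1)^{\binom m2}$ in
fermionic degree $m$. This does not affect $P_\La$. The norm formula of
\cite{GL} is the one for the unsigned product, as the case
$P_\La=\tilde p_1\tilde p_0$ shows.}
\begin{equation}\label{sp}
\LL p_\La\,|\,p_\Om\RR=\delta_{\La\Om}\,z_{\La^s}\,q^{|\La^a|}
\prod_{i=1}^{\ell(\La^s)}\frac{1-q^{\La^s_i}}{1-t^{\La^s_i}}.
\end{equation}
\end{theorem}

Let $\La$ have fermionic degree $m$. Write $P_\La^\flat$ for the coefficient of
$\theta_1\cdots\theta_m$ in $P_\La$, divided by the Vandermonde determinant in
$x_1,\dots,x_m$. In $N$ variables, the evaluation of $P_\La$ is the value of
$P_\La^\flat$ at the point
\begin{equation}\label{point}
v=(q^{1-m},\,q^{2-m}t,\,\dots,\,q^{-1}t^{m-2},\,t^{m-1},\,t^m,\dots,t^{N-1}).
\end{equation}
Gonz\'alez and Lapointe \cite{GL} proved the conjectures of \cite{BDLM} that
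\[
P_\La^\flat(v)=\frac{q^*t^*}{h_\La}
\prod_{(i,j)\in\La^\cd/\delta_{m+1}}(t^{i-1}-q^{j-1}t^N)
\qquad\text{and}\qquad
\LL P_\La\,|\,P_\La\RR=q^{|\La^a|}\,\frac{h'_\La}{h_\La},
\]
where $h_\La$ and $h'_\La$ are the hook products \eqref{hooks} and $q^*t^*$ is
an explicit monomial. We reprove their main theorem, with this monomial and with
a free parameter in place of $t^N$ (Theorem~\ref{theomain}), as well as their
second evaluation (Theorem~\ref{theosecond}) and the norm
(Theorem~\ref{theonorm}).

The proof in \cite{GL} is the only one we know of. It bounds the support of two
Pieri rules by means of interpolation Macdonald polynomials. It then locates the
zeros of the evaluation using skew polynomials, duality and the case $m=0$, and
finds the remaining constant from two recursions on the first column, one of
which requires the second evaluation. Later, Concha and Lapointe \cite{CL2}
obtained the norm of the related $m$-symmetric Macdonald polynomials and their
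value at $(1,t,\dots,t^{N-1})$. That specialization does not give
$P_\La^\flat(v)$ directly, since it annihilates every polynomial that is
$t$-antisymmetric in $m\ge2$ variables.

We remove this obstacle with the operator
\[
\D=\prod_{1\le k<l\le m}\bigl(tY_k^{-1}-Y_l^{-1}\bigr),
\]
where the $Y_k$ are the Cherednik operators. On $t$-antisymmetric polynomials,
applying $\D$ and then specializing at $(1,t,\dots,t^{N-1})$ amounts to
specializing at $v$, because $\D$ has degree only $\binom m2$
(Proposition~\ref{propev}). As $\D$ is diagonal on the non-symmetric Macdonald
polynomials $E_\eta$, the evaluation of $P_\La$ is, up to normalization, one
eigenvalue times one value $E_\eta(1,t,\dots,t^{N-1})$. The same degree count
applied to a $q$-exponential series gives the norm. Besides
Theorem~\ref{theoexist}, we assume only the construction of $P_\La$ from
$E_\eta$ and the basic properties of $E_\eta$ listed in Section~\ref{secpre}.

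Operators of this kind are not new. For $m=N$, $\D$ is essentially the numerator
of a shift operator, as used by Cherednik \cite{Che0}. Dunkl \cite{Du} evaluated
the Jack polynomials with prescribed symmetry by means of a skew operator, and
Forrester, McAnally and Nikoyalevsky \cite{FMN} simplified his operator. Our
proof of the evaluation is a $(q,t)$-version of their method; the additional
step is to see why the point $v$ appears. That $v$ is the spectral point of the
staircase was used in \cite{CL1} to prove a symmetry property, the evaluation
itself being quoted there from \cite{GL}.

\section{Preliminaries}\label{secpre}

\subsection{Symmetric polynomials in superspace}
We work over $\mathbb Q(q,t)$ and write
$(z)_d=(1-z)(1-zq)\cdots(1-zq^{d-1})$ and
$[d]_t!=\prod_{i=1}^d(1-t^i)/(1-t)$. For partitions we follow \cite{Mac}. In
particular $n(\la)=\sum_i(i-1)\la_i$, and a cell $s=(i,j)$ has arm
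$a_\la(s)=\la_i-j$ and leg $l_\la(s)=\la'_j-i$. We put
$n(\la/\mu)=n(\la)-n(\mu)$ and $\delta_m=(m-1,\dots,1,0)$.

A superpartition of fermionic degree $m$ is a pair
$\La=(\La^a;\La^s)=(\La_1,\dots,\La_m;\La_{m+1},\dots)$ in which
$\La_1>\dots>\La_m\ge0$ and $\La^s$ is a partition. Its degree is
$|\La|=\sum_i\La_i$ and its length is $m+\ell(\La^s)$. Sorting its entries gives
a partition $\La^*$; sorting them after adding $1$ to the first $m$ gives
$\La^\cd$. The cells of $\La^*$ are called squares and those of $\La^\cd/\La^*$
circles. No row or column has two circles. Transposing the diagram defines
$\La'$. A row is \emph{fermionic} if it has a circle and \emph{bosonic}
otherwise.

Let $\F\La$ be the set of pairs $(i,j)$ of fermionic rows with $i<j$. The
squares with a circle in both their row and their column are the cells
$(i,\La^*_j+1)$ with $(i,j)\in\F\La$. The other squares form the set $\B\La$.
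Define
\begin{equation}\label{hooks}
h_\La=\prod_{s\in\B\La}\bigl(1-q^{a_{\La^\cd}(s)}t^{l_{\La^*}(s)+1}\bigr),
\qquad
h'_\La=\prod_{s\in\B\La}\bigl(1-q^{a_{\La^*}(s)+1}t^{l_{\La^\cd}(s)}\bigr),
\end{equation}
\begin{equation}\label{defM}
M_\La=\prod_{(i,j)\in\F\La}q^{-\La^*_i}t^{i-1}
=\frac{t^{n((\La')^a)}}{q^{(m-1)|\La^a|-n(\La^a)}}.
\end{equation}
For the last equality, note that the $k$th fermionic row $i$ is the upper row of
$m-k$ pairs, and satisfies $\La_i^*=\La^a_k$ and $i-1=(\La')^a_{m+1-k}$.

The power sums $p_\La=\tilde p_{\La_1}\cdots\tilde p_{\La_m}p_{\La^s}$, with
$\tilde p_r=\sum_k\theta_kx_k^r$, form a basis of the symmetric functions in
superspace. Let $\Delta^t_m=\prod_{1\le k<l\le m}(tx_k-x_l)$ and
$\Delta_m=\Delta_m^1$. For $F$ of fermionic degree $m$, let $F^\flat$ be the
coefficient of $\theta_1\cdots\theta_m$ in $F$, divided by $\Delta_m$. It is
symmetric in $x_1,\dots,x_m$, and the bialternant formula for Schur functions
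gives
\begin{equation}\label{pflat}
p_\La^\flat=s_{\La^a-\delta_m}(x_1,\dots,x_m)\,p_{\La^s}.
\end{equation}
The superpartition $\La^0=(\delta_m;\emptyset)$ is the only one of fermionic
degree $m$ and degree $\binom m2$. Thus $P_{\La^0}=p_{\La^0}$ and
$P_{\La^0}^\flat=1$. Also $(\La^0)^\cd=\delta_{m+1}$ and
$h_{\La^0}=h'_{\La^0}=1$.

\subsection{The non-symmetric Macdonald polynomials}
The facts in this subsection are standard; see \cite{Che,BF,Mar}. Fix $N>m$. Let
$s_k$ exchange the $k$th and $(k+1)$th variables, or entries of a vector. On
polynomials in $x_1,\dots,x_N$ define
\begin{gather*}
T_k=t+\frac{tx_k-x_{k+1}}{x_k-x_{k+1}}(s_k-1),\qquad
(\omega g)(x)=g(qx_N,x_1,\dots,x_{N-1}),\\
Y_k=t^{k-N}T_k\cdots T_{N-1}\,\omega\,T_1^{-1}\cdots T_{k-1}^{-1}.
\end{gather*}
These operators preserve degree, so they also act on formal power series. The
$T_k$ satisfy the braid relations and $tT_k^{-1}=T_k+1-t$. The $Y_k$ commute,
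and $T_k$ commutes with every Laurent polynomial in $Y_1,\dots,Y_N$ that is
symmetric in $Y_k,Y_{k+1}$. The $t$-antisymmetrizer satisfies
\begin{equation}\label{Uminus}
U^-:=\sum_{\sigma\in S_m}(-t)^{-\ell(\sigma)}T_\sigma
=t^{-\binom m2}\,\frac{\Delta^t_m}{\Delta_m}
\sum_{\sigma\in S_m}(-1)^{\ell(\sigma)}\sigma .
\end{equation}

The entries of a composition $\eta\in\mathbb Z_{\ge0}^N$ are given \emph{ranks}
$r_\eta(1),\dots,r_\eta(N)$ by numbering them $1,\dots,N$ from largest to
smallest, equal entries being taken from left to right. Let $\xi(\eta)$ be the
point with coordinates $\xi_k(\eta)=q^{-\eta_k}t^{r_\eta(k)-1}$. The monic
non-symmetric Macdonald polynomials $E_\eta$ form a homogeneous basis, with
$E_0=1$ and
\begin{equation}\label{eigen}
Y_k^{-1}E_\eta=\xi_k(\eta)E_\eta .
\end{equation}
If $\eta_k=\eta_{k+1}$, then $T_kE_\eta=tE_\eta$. If $\eta_k<\eta_{k+1}$ and
$\gamma=\xi_k(\eta)/\xi_{k+1}(\eta)$, then
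\begin{equation}\label{Taction}
\begin{aligned}
T_kE_\eta&=\frac{t-1}{1-\gamma}E_\eta+tE_{s_k\eta},\\
T_kE_{s_k\eta}&=\frac{t-1}{1-\gamma^{-1}}E_{s_k\eta}
+\frac{(1-t\gamma)(1-\gamma/t)}{(1-\gamma)^2}E_\eta .
\end{aligned}
\end{equation}
With $\Phi\eta=(\eta_2,\dots,\eta_N,\eta_1+1)$, the raising relation of Knop and
Sahi \cite{Kn,Sa} reads
\begin{equation}\label{raise}
x_N\,\omega E_\eta=q^{\eta_1}E_{\Phi\eta}.
\end{equation}
Each entry keeps its rank under $\Phi$, and under $s_k$ when
$\eta_k\ne\eta_{k+1}$. Finally, the $E_\eta$ are \emph{stable}:
$E_\eta|_{x_N=0}$ equals $E_{(\eta_1,\dots,\eta_{N-1})}$ if $\eta_N=0$, and
vanishes otherwise.

\subsection{Macdonald superpolynomials}
In $N$ variables, $P_\La$ vanishes if $\La$ has length greater than $N$.
Otherwise, pad $\La^s$ with zeros to $N-m$ entries, regard $\La$ as the
composition $(\La_1,\dots,\La_N)$, and let
$\La^R=(\La_m,\dots,\La_1,\La_N,\dots,\La_{m+1})$. Let $\kappa_\La$ be the
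number of pairs of unequal entries of $\La^s$, and let
$f_\La=\prod_{j\ge0}[n_j]_t!$, where $n_j$ is the multiplicity of $j$ in
$\La^s$. In view of \eqref{Uminus}, the construction of $P_\La$ in \cite{BDLM2}
is
\begin{equation}\label{PvsE}
\Delta^t_mP_\La^\flat=\frac{(-t)^{\binom m2}}{f_\La\,t^{\kappa_\La}}\,
U^-U^+E_{\La^R},
\end{equation}
where $U^+=\sum_\sigma T_\sigma$, summed over the permutations of
$\{m+1,\dots,N\}$. The next lemma is not needed for Theorem~\ref{theomain}.

\begin{lemma}\label{lemlead}
The polynomial $\Delta^t_mP_\La^\flat$ is a linear combination of the $E_\eta$
with $\eta$ in the $S_m\times S_{N-m}$-orbit of $\La$, and the coefficient of
$E_\La$ is $t^{\binom m2}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{Taction}. In $U^-U^+E_{\La^R}$, summing over
the stabilizer of $\La^R$ produces the factor $f_\La$ and leaves a sum over
shortest coset representatives $\sigma$. By \eqref{Taction},
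$T_\sigma E_{\La^R}$ is $t^{\ell(\sigma)}E_{\sigma\La^R}$ plus terms reached
from $\La^R$ by fewer than $\ell(\sigma)$ adjacent exchanges. So $E_\La$ arises
only from the longest representative, of length $\binom m2+\kappa_\La$, and its
coefficient in $U^-U^+E_{\La^R}$ is $(-1)^{\binom m2}f_\La t^{\kappa_\La}$.
\end{proof}

\section{A Vandermonde product of Cherednik operators}

Let $\D=\Delta_m^t(Y_1^{-1},\dots,Y_m^{-1})$, so that
$\D E_\eta=\Delta^t_m(\xi(\eta))E_\eta$. Both propositions of this section rest
on the following observation:
\begin{equation}\label{count}
\parbox{0.8\textwidth}{$\D$ is a linear combination of words in the $T_k$ and
$\omega^{-1}$, each containing $\omega^{-1}$ exactly $\binom m2$ times.}
\end{equation}

\begin{lemma}\label{lemskew}
For $k>m$, $\D$ commutes with $T_k$. For $k<m$, there is an operator $\D_k$ such
that
\[
\D\,(T_k+1)=(T_k-t)\,\D_k\qquad\text{and}\qquad (T_k+1)\,\D=\D_k\,(T_k-t).
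\]
\end{lemma}

\begin{proof}
If $k>m$, then $\D$ involves neither $Y_k$ nor $Y_{k+1}$. Let $k<m$,
$A=Y_k^{-1}$ and $B=Y_{k+1}^{-1}$. By definition $T_kAT_k=tB$, so
$AT_k=(T_k+1-t)B$ and $T_kA=B(T_k+1-t)$. Hence
\[
(tA-B)(T_k+1)=(T_k-t)(tB-A),\qquad (T_k+1)(tA-B)=(tB-A)(T_k-t).
\]
The product of the factors of $\D$ other than $tA-B$ is symmetric in $A$ and
$B$, so it commutes with $T_k$.
\end{proof}

For a composition $\mu$ let $\ev_\mu(g)=g(\xi(\mu))$. Thus $\ev:=\ev_0$ is the
specialization at $(1,t,\dots,t^{N-1})$, and the point \eqref{point} is
$v=\xi(\delta_m,0,\dots,0)$. If $\mu_k=\mu_{k+1}$, then $tx_k-x_{k+1}$ vanishes
at $\xi(\mu)$, so $\ev_\mu\circ\,T_k=t\ev_\mu$. In particular,
\begin{equation}\label{evT}
\ev\circ\,T_k=t\ev\qquad\text{for all }k.
\end{equation}

\begin{proposition}\label{propev}
There is a constant $c$, depending only on $m$ and $N$, such that
$\ev\bigl(\D(\Delta^t_m\,g)\bigr)=c\,g(v)$ for every polynomial $g$ symmetric in
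$x_1,\dots,x_m$.
\end{proposition}

\begin{proof}
If $\mu_k\ne\mu_{k+1}$, then $s_k\xi(\mu)=\xi(s_k\mu)$. So in all cases
$\ev_\mu\circ\,T_k$ is a linear combination of $\ev_\mu$ and $\ev_{s_k\mu}$.
Since $(\omega^{-1}g)(x)=g(x_2,\dots,x_N,x_1/q)$, we also have
$\ev_\mu\circ\,\omega^{-1}=\ev_{\Phi\mu}$. By \eqref{count}, $\ev\circ\,\D$ is
therefore a linear combination of the $\ev_\mu$ with $|\mu|=\binom m2$.

If some value is repeated among $\mu_1,\dots,\mu_m$, its first two occurrences
$k<l$ have consecutive ranks. Then $t\xi_k(\mu)=\xi_l(\mu)$ and
$\ev_\mu(\Delta^t_m)=0$. If no value is repeated, $|\mu|=\binom m2$ forces $\mu$
to be a permutation of $\delta_m$ followed by zeros. Then $\xi(\mu)$ is $v$ with
its first $m$ coordinates permuted, and $\ev_\mu(g)=g(v)$. In both cases
$\ev_\mu(\Delta^t_mg)=\ev_\mu(\Delta_m^t)\,g(v)$.
\end{proof}

For the norm, the role of $\ev$ is played by the symmetric power series
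\[
W=\exp\Bigl(-\sum_{r\ge1}\frac{x_1^r+\dots+x_N^r}{r(1-q^r)}\Bigr).
\]
Replacing $x_k$ by $qx_k$ divides $W$ by $1-x_k$.

\begin{proposition}\label{propW}
There is a constant $c'$, depending only on $m$ and $N$, such that
$\D W=c'\,\Delta^t_mW$.
\end{proposition}

\begin{proof}
We have $T_k(Wg)=W\,T_kg$ and $\omega^{-1}(Wg)=W\,(1-x_1/q)\,\omega^{-1}g$. By
\eqref{count}, $\D W=Wg$ for a polynomial $g$ of degree at most $\binom m2$. As
$T_kW=tW$, Lemma~\ref{lemskew} gives $T_kg=-g$ for $k<m$. So $U^-g$ is a
non-zero scalar times $g$, and $\Delta^t_m$ divides $g$ by \eqref{Uminus}. Since
$\Delta_m^t$ has degree $\binom m2$, the quotient is constant.
\end{proof}

\section{Products over pairs of rows}

Let $\eta$ be a composition and $\la$ its decreasing rearrangement, so that the
entry of rank $i$ is $\la_i$. Call a pair $1\le i<j\le N$ \emph{inverted} if the
entry of rank $j$ stands to the left of the entry of rank $i$, and let
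$\inv(\eta)$ count these pairs. Put $d_{ij}=\la_i-\la_j-1$ for an inverted pair
and $d_{ij}=\la_i-\la_j$ otherwise, so that $d_{ij}\ge0$. Define
\[
\gamma_{ij}=q^{\la_i-\la_j}t^{j-i},\qquad
\pi_\eta(z)=\prod_{i<j}\frac{(zqt^{j-i})_{d_{ij}}}{(qt^{j-i})_{d_{ij}}}.
\]
The two formulas of the next lemma are known in other forms \cite{Che,Mar}. We
prove them by the usual Knop--Sahi induction.

\begin{lemma}\label{lemE}
Write $W=\sum_\eta w_\eta E_\eta$. Then
\[
\ev(E_\eta)=t^{n(\la)+\inv(\eta)}\,\pi_\eta(t),\qquad
w_\eta=\frac{(-1)^{|\la|}\,q^{n(\la')}}
{\pi_\eta(1/t)\prod_i(qt^{N-i})_{\la_i}}.
\]
\end{lemma}

\begin{proof}
Both formulas hold for $\eta=0$. Every composition is reached from $0$ by moves
$\eta\mapsto\Phi\eta$ and $\eta\mapsto s_k\eta$ with $\eta_k<\eta_{k+1}$: to go
backwards, push the last non-zero entry to position $N$ and undo $\Phi$.

Consider a move $s_k$, and let $i=r_\eta(k+1)$ and $j=r_\eta(k)$. It lowers
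$\inv$ by one, raises $d_{ij}$ to $\la_i-\la_j$, and changes no other pair. So
it multiplies $\pi_\eta(z)$ by $(1-z\gamma_{ij})/(1-\gamma_{ij})$. In
\eqref{Taction} we have $\gamma=\gamma_{ij}$. The relation \eqref{evT} and the
coefficient of $E_{s_k\eta}$ in $T_kW=tW$ then give, as required,
\[
\ev(E_{s_k\eta})=t^{-1}\,\frac{1-t\gamma_{ij}}{1-\gamma_{ij}}\ev(E_\eta),\qquad
w_{s_k\eta}=\frac{1-\gamma_{ij}}{1-\gamma_{ij}/t}\,w_\eta .
\]

Now consider the move $\Phi$, and let $r=r_\eta(1)$. It adds $1$ to $\la_r$ and
takes the entry of rank $r$ from the first position to the last. So no $d_{ij}$
changes, $n(\la)$ grows by $r-1$, $n(\la')$ grows by $\la_r$, and $\inv$ changes
by $(N-r)-(r-1)$. By \eqref{evT} we have $\ev\circ\,\omega=\ev\circ\,Y_1$. Also
$x_N\omega W=\omega W-W=(t^{N-1}Y_N-1)W$. Thus \eqref{eigen} and \eqref{raise}
give, as required,
\[
\ev(E_{\Phi\eta})=t^{N-r}\ev(E_\eta),\qquad
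w_{\Phi\eta}=\frac{-q^{\la_r}}{1-q^{\la_r+1}t^{N-r}}\,w_\eta .\qedhere
\]
\end{proof}

We shall take $\eta=\La^R$ and $\eta=\La$. In both cases $\la=\La^*$, and the
ranks of the first $m$ entries are the fermionic rows, since among equal rows of
$\La^*$ only the top one can have a circle. Hence:
\begin{itemize}
\item in $\La^R$, a pair $i<j$ is inverted exactly when row $j$ is fermionic, or
both rows are bosonic and of different lengths;
\item in $\La$, a pair $i<j$ is inverted exactly when row $i$ is bosonic and row
$j$ is fermionic.
\end{itemize}
With $\Gamma_\La(z)=\prod_{(i,j)\in\F\La}(1-z\gamma_{ij})$, we read off
\begin{gather}
n(\La^*)+\inv(\La^R)=n(\La^\cd)+\kappa_\La,\label{tpower}\\
\Delta^t_m\bigl(\xi(\La^R)\bigr)=(-1)^{\binom m2}M_\La\,\Gamma_\La(t),\qquad
\Delta^t_m\bigl(\xi(\La)\bigr)=t^{\binom m2}M_\La\,\Gamma_\La(1/t).\label{eigD}
\end{gather}

\begin{lemma}\label{lemhook}
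We have
\begin{align}
\frac{[N]_t!}{f_\La}\,\Gamma_\La(t)\,\pi_{\La^R}(t)
&=\frac{\prod_i(t^{N-i+1})_{\La^\cd_i}}{(1-t)^m\,h_\La},\label{hook1}\\
\pi_\La(1/t)\prod_i(qt^{N-i})_{\La^*_i}&=\Gamma_\La(1/t)\,h'_\La .\label{hook2}
\end{align}
\end{lemma}

\begin{proof}
For partitions $\alpha,\beta$ with at most $N$ parts and
$\alpha_i\ge\beta_{i+1}$ for all $i$, let
\[
H(\alpha,\beta;z)=\prod_i(zt^{N-i})_{\alpha_i}
\prod_{i<j}\frac{(zt^{j-i-1})_{\alpha_i-\beta_j}}{(zt^{j-i})_{\alpha_i-\beta_j}}.
\]
After shifting $j$ in the numerators, the factors with a given $i$ become
\[
(z)_{\alpha_i-\beta_{i+1}}\prod_{j=i+1}^N
\frac{(zt^{j-i})_{\alpha_i-\beta_{j+1}}}{(zt^{j-i})_{\alpha_i-\beta_j}}
=\prod_{b=1}^{\alpha_i}
\bigl(1-zq^{\alpha_i-b}\,t^{\#\{j>i\,:\,\beta_j\ge b\}}\bigr),
\]
the $j$th ratio accounting for the columns $\beta_{j+1}<b\le\beta_j$. Therefore
\begin{equation}\label{H}
H(\La^\cd,\La^*;t)=(1-t)^m\,\Gamma_\La(1)\,h_\La,\qquad
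H(\La^*,\La^\cd;q)=\Gamma_\La(1)\,h'_\La .
\end{equation}
Indeed, each circle contributes $1-t$ to the first product, and the square
attached to $(i,j)\in\F\La$ contributes $1-\gamma_{ij}$ to both.

For $\eta=\La^R$, put $e_{ij}=\La^\cd_i-\La^*_j$. Then $d_{ij}=e_{ij}-2$ on
$\F\La$, $d_{ij}=e_{ij}=0$ for two bosonic rows of equal length, and
$d_{ij}=e_{ij}-1$ for all other pairs. On $\F\La$ we have
$\gamma_{ij}=q^{e_{ij}-1}t^{j-i}$. Hence
\[
\frac{\Gamma_\La(t)}{\Gamma_\La(1)}\,\pi_{\La^R}(t)
=\prod_{\substack{i<j\\ e_{ij}>0}}
\frac{(qt^{j-i+1})_{e_{ij}-1}}{(qt^{j-i})_{e_{ij}-1}},
\qquad\text{while}\qquad
\frac{[N]_t!}{f_\La}
=\prod_{\substack{i<j\\ e_{ij}>0}}\frac{1-t^{j-i+1}}{1-t^{j-i}},
\]
because the product of the last fraction over all pairs in an interval of $b$
rows telescopes to $[b]_t!$. The two right-hand sides multiply to
$\prod_i(t^{N-i+1})_{\La_i^\cd}/H(\La^\cd,\La^*;t)$, and \eqref{H} gives
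\eqref{hook1}.

For $\eta=\La$, we have $d_{ij}=\La^*_i-\La^\cd_j$, except on $\F\La$, where
$d_{ij}$ is larger by one. So the left-hand side of \eqref{hook2} is
$H(\La^*,\La^\cd;q)\,\Gamma_\La(1/t)/\Gamma_\La(1)$, and \eqref{H} applies
again.
\end{proof}

\section{Evaluation and norm of the Macdonald polynomials in superspace}

We write $\doteq$ for equality up to a non-zero factor in $\mathbb Q(q,t)$ that
depends only on $m$ and $N$. Each such factor will be found by taking
$\La=\La^0$.

As in \cite{GL}, the evaluation with an indeterminate $u$ is the linear map on
functions of fermionic degree $m$ given by
\begin{equation}\label{defE}
\E^m_u(p_\La)=s_{\La^a-\delta_m}(v_1,\dots,v_m)\prod_{i=1}^{\ell(\La^s)}
\Bigl(p_{\La^s_i}(v_1,\dots,v_m)
+t^{m\La^s_i}\,\frac{1-u^{\La^s_i}}{1-t^{\La^s_i}}\Bigr).
\end{equation}
By \eqref{pflat}, $\E^m_u(F)=F^\flat(v)$ when $u=t^{N-m}$.

\begin{theorem}[\cite{GL}]\label{theomain}
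For every superpartition $\La$ of fermionic degree $m$,
\[
\E^m_u(P_\La)=
\frac{t^{n((\La')^a/\delta_m)}}{q^{(m-1)|\La^a/\delta_m|-n(\La^a/\delta_m)}}\;
\frac{\prod_{(i,j)\in\La^\cd/\delta_{m+1}}(t^{i-1}-q^{j-1}t^mu)}
{\prod_{s\in\B\La}\bigl(1-q^{a_{\La^\cd}(s)}t^{l_{\La^*}(s)+1}\bigr)}.
\]
\end{theorem}

\begin{example}
For $\La=(1,0;2)$ we have $\La^\cd=(2,2,1)$, and $\B\La$ is the first row. The
theorem gives
\[
\E^2_u(P_\La)=t\,\frac{(t-qt^2u)(t^2-t^2u)}{(1-qt^2)(1-t)}.
\]
At $u=t$ this is $t^4$, as it should be: in three variables $P_\La^\flat=x_3^2$
and $v=(1/q,t,t^2)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{theomain}]
By Lemma~\ref{lemskew} and \eqref{evT}, $\ev\circ\,\D T_k$ equals
$-\ev\circ\,\D$ for $k<m$, and $t\ev\circ\,\D$ for $k>m$. Hence
$\ev\circ\,\D U^-U^+\doteq\ev\circ\,\D$. Apply $\ev\circ\,\D$ to \eqref{PvsE}.
By Proposition~\ref{propev},
\[
c\,P^\flat_\La(v)\doteq
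\frac{\Delta^t_m\bigl(\xi(\La^R)\bigr)\,\ev(E_{\La^R})}{f_\La\,t^{\kappa_\La}} .
\]
Using Lemma~\ref{lemE} with \eqref{tpower} and \eqref{eigD}, and then
\eqref{hook1}, we get
\[
c\,P^\flat_\La(v)\doteq
M_\La\,t^{n(\La^\cd)}\,\frac{\Gamma_\La(t)\,\pi_{\La^R}(t)}{f_\La}
\doteq\frac{M_\La}{h_\La}\prod_{(i,j)\in\La^\cd}(t^{i-1}-q^{j-1}t^N).
\]
The right-hand side is not zero, so $c\ne0$. Dividing by the same relation for
$\La^0$ gives
\[
P^\flat_\La(v)=\frac{M_\La}{M_{\La^0}\,h_\La}
\prod_{(i,j)\in\La^\cd/\delta_{m+1}}(t^{i-1}-q^{j-1}t^N).
\]
By \eqref{defM}, this is the theorem at $u=t^{N-m}$. It holds for all large $N$,
and both sides of the theorem are polynomials in $u$.
\end{proof}

The two remaining results involve the leading coefficient in $u$. If $F$ has
degree $d+\binom m2$ in $x$, then $\E^m_u(F)$ has degree at most $d$ in $u$, by
\eqref{defE}. Let $L(F)$ be the coefficient of $(t^mu)^d$. Then $L(p_\La)=0$
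unless $\La^a=\delta_m$, in which case
$L(p_\La)=\prod_{i=1}^{\ell(\La^s)}(t^{\La^s_i}-1)^{-1}$. With $\la=\La^*$, the
sum of $j-1$ over the cells $(i,j)$ of $\La^\cd$ is $n(\la')+|\La^a|$. So
Theorem~\ref{theomain} gives
\begin{equation}\label{lead}
L(P_\La)\doteq(-1)^{|\La|}\,q^{n(\la')+|\La^a|}\,M_\La/h_\La .
\end{equation}

For $F$ of fermionic degree $m>0$, let $\partial F$ be
$(-1)^{m-1}(\partial_{\theta_1}F)|_{x_1=0}$, with the remaining variables
renumbered from $1$. Here $\partial_{\theta_1}$ is the left derivative, and the
sign makes $\partial p_\La=p_{(\La_1,\dots,\La_{m-1};\La^s)}$ when $\La_m=0$;
otherwise $\partial p_\La=0$. With this sign convention, the second evaluation
of \cite{GL} is $\widetilde\E^m_u=\E^{m-1}_u\circ\partial$. We obtain it by
their divisibility argument, with the stability of $E_\eta$ in place of the
Pieri rules.

\begin{theorem}[\cite{GL}]\label{theosecond}
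For every superpartition $\La$ of fermionic degree $m>0$,
\[
\widetilde\E^m_u(P_\La)=
\frac{t^{n((\La')^a/\delta_{m-1})}}
{q^{(m-2)|\La^a/\delta_{m-1}|-n(\La^a/\delta_{m-1})}}\;
\frac{1}{h_\La}\prod_{(i,j)\in\La^*/\delta_m}(t^{i-1}-q^{j-1}t^{m-1}u).
\]
\end{theorem}

\begin{proof}
Take $N$ large and let $g=\Delta^t_mP^\flat_\La$. At $x_{k+1}=0$ the operator
$T_k$ reduces to $ts_k$. Hence
\[
(-1)^{m-1}\Delta^t_{m-1}(\partial P_\La)^\flat=g(0,x_1,\dots,x_{N-1})
=t^{1-N}(T_{N-1}\cdots T_1g)\big|_{x_N=0}.
\]
By \eqref{Taction} and stability, the right-hand side involves only those
$E_\eta$ for which $\eta$ rearranges to $\La^*$. By Lemma~\ref{lemlead},
$\partial P_\La$ is thus a linear combination of the $P_\Om$ with
$\Om^*=\La^*$. These satisfy $\Om^\cd\supseteq\La^*$, so by
Theorem~\ref{theomain} the product over $\La^*/\delta_m$ divides
$\widetilde\E^m_u(P_\La)$. This product has degree $d=|\La|-\binom m2$ in $u$.

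Let $F$ have degree $|\La|$. Then $\widetilde\E^m_u(F)$ has degree at most $d$,
and its coefficient of $(t^{m-1}u)^d$ is $(t/q)^{\binom{m-1}2}L(F)$. On power
sums this follows from \eqref{defE} and
$s_{(1^{m-1})}(q^{2-m},\dots,t^{m-2})=(t/q)^{\binom{m-1}2}$. So the quotient of
$\widetilde\E^m_u(P_\La)$ by the product is a scalar $C_\La$, and \eqref{lead}
gives $C_\La h_\La\doteq q^{|\La^a|}M_\La$. The monomial in the statement is
also $\doteq q^{|\La^a|}M_\La$, and for $\La=\La^0$ both it and $C_\La h_\La$
equal $(t/q)^{\binom{m-1}2}$.
\end{proof}

\begin{theorem}[\cite{GL}]\label{theonorm}
For every superpartition $\La$,
\[
\LL P_\La\,|\,P_\La\RR=q^{|\La^a|}\prod_{s\in\B\La}
\frac{1-q^{a_{\La^*}(s)+1}t^{l_{\La^\cd}(s)}}
{1-q^{a_{\La^\cd}(s)}t^{l_{\La^*}(s)+1}}.
\]
\end{theorem}

\begin{proof}
In each degree, expand the vector that represents $L$ in the two orthogonal
bases $\{P_\La\}$ and $\{p_\La\}$. Summing over the degrees and using
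\eqref{sp}, we get
\[
\sum_\La\frac{L(P_\La)}{\LL P_\La\,|\,P_\La\RR}\,P_\La
=\sum_\La\frac{L(p_\La)}{\LL p_\La\,|\,p_\La\RR}\,p_\La
=q^{-\binom m2}\,p_{\La^0}\exp\Bigl(-\sum_{r\ge1}\frac{p_r}{r(1-q^r)}\Bigr).
\]
Restrict to $N$ variables, apply $\flat$, and multiply by $c'\Delta^t_m$. By
Proposition~\ref{propW}, the right-hand side becomes $q^{-\binom m2}\D W$. Now
compare the coefficients of $E_\La$. Lemma~\ref{lemlead}, followed by
Lemma~\ref{lemE}, \eqref{eigD} and \eqref{hook2}, gives
\[
c'\,\frac{L(P_\La)}{\LL P_\La\,|\,P_\La\RR}\doteq
\Delta^t_m\bigl(\xi(\La)\bigr)\,w_\La
\doteq(-1)^{|\La|}\,q^{n(\la')}\,\frac{M_\La}{h'_\La},
\qquad \la=\La^*.
\]
In particular $c'\ne0$. Together with \eqref{lead}, this yields
$\LL P_\La\,|\,P_\La\RR\doteq q^{|\La^a|}h'_\La/h_\La$. For $\La=\La^0$, both
sides equal $q^{\binom m2}$.
\end{proof}

\end{document}
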